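\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
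\newcommand{\OL}{\mathcal O_L}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}

\title[Feedback cyclization over principal ideal domains]{Feedback cyclization over principal ideal domains and rings of integer-valued polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The stacked bases problem for Pr\"ufer domains arose from the control of
linear systems by feedback. We settle the strongest form of that control
problem, feedback cyclization, for all principal ideal domains and all
one-dimensional B\'ezout domains. It holds exactly when, for every $n$, each
unit modulo an element is a global unit times an $n$th power. In particular
it holds for $\C[y]$, which answers a question of Bumby, Sontag, Sussmann and
Vasconcelos from 1981. We also determine the finitely generated complex
domains with this property. Over the integer-valued polynomial ring of a
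number field, we show that one additional state always suffices and is
sometimes necessary.
\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a commutative ring. A \emph{system} of dimension $n$ over $R$ is a
pair of matrices $A\in\Mat_n(R)$, $B\in\Mat_{n\times m}(R)$. It is
\emph{reachable} if the columns of
\[
 B,\ AB,\ \ldots,\ A^{n-1}B
\]
generate $R^n$. A \emph{feedback} replaces $A$ by $A+BF$, where
$F\in\Mat_{m\times n}(R)$. We study three questions about what feedback can
achieve, using the terminology of \cite{BBV1986}.

The ring $R$ is \emph{pole assignable} if, for each reachable system, every
product $\prod_{i=1}^n(X-\lambda_i)$ with $\lambda_i\in R$ is the
characteristic polynomial of some $A+BF$. It is \emph{coefficient assignable}
if every monic polynomial of degree $n$ arises in this way. A system is
\emph{cyclizable} if the single-input system $(A+BF,Bu)$ is reachable for some
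$F$ and some $u\in R^m$. Finally, $R$ has the \emph{feedback cyclization
property}, or is an \emph{FC ring}, if all reachable systems over $R$ are
cyclizable. A reachable single-input system can be put in companion form, so
\[
 \text{FC}\ \Longrightarrow\ \text{coefficient assignable}
 \ \Longrightarrow\ \text{pole assignable}.
\]
Heymann's lemma \cite{Heymann1968} says that fields are FC rings.

To place one pole, one looks for a rank-one direct summand of $R^n$ inside the
column module of $B$. Brewer, Katz and Ullery \cite{BKU1987} showed that $R$ is
pole assignable if every finitely generated submodule of $R^n$ with unit
content contains such a summand. For a Pr\"ufer domain this condition is the
\emph{stacked bases property}, and they asked whether it always holds; see also
\cite{BoulangerChabert2020}. Chen \cite{Chen2026} recently deduced a negative
answer from the B\'ezout domain of H\"agg and M\"ortberg
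\cite{HaggMortberg2026}. He also proved that the property does hold for
\[
 \Int(\OL)=\{f\in L[X]:f(\OL)\subseteq\OL\},
\]
where $\OL$ is the ring of integers of a number field $L$.

Cyclization has been unresolved even over principal ideal domains, where
stacked bases are classical. Bumby, Sontag, Sussmann and Vasconcelos showed
that $\Z$ and $\mathbb R[y]$ are not FC rings, and they left the following case
open.

\begin{question}[\cite{BSSV1981}]\label{q:Cy}
Is $\C[y]$ an FC ring?
\end{question}

Positive answers are known in small dimensions \cite{Schmale1988,Schmale1989}
and for special classes of systems \cite{SchmaleSharma2004}. Brewer, Klingler
and Schmale \cite{BKS1994} proved that $\C[y]$ is coefficient assignable, and
also that this property is strictly weaker than FC for principal ideal domains.
To our knowledge Question~\ref{q:Cy} has remained open. It is the central case
of a wider problem.

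\begin{problem}\label{p:PID}
Determine the principal ideal domains that are FC rings.
\end{problem}

Stable rank one is a sufficient condition \cite{BKU1987b}, but $\C[y]$ does not
satisfy it. The counterexamples over $\Z$ and $\mathbb R[y]$ come from the
failure of the case $n=2$ of the following \emph{power condition}:
\begin{equation}\tag{P}\label{P}
 \text{if $aR+bR=R$ and $n\ge1$, then $au^n+bv\in R^\times$ for some $u,v\in R$.}
\end{equation}

When a system is not cyclizable, one may enlarge it. \emph{Adding $r$ states}
means passing to the block diagonal system $(A\oplus0_r,\,B\oplus I_r)$. Chen's
theorem makes $\Int(\OL)$ pole assignable, and it suggests a third question.

\begin{question}\label{q:int}
How many states must be added to cyclize the reachable systems over $\Int(\OL)$?
\end{question}

We answer all three. Theorem~\ref{thm:main} shows that \eqref{P} is the only
obstruction, for principal ideal domains and more generally for one-dimensional
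domains with trivial Picard group. This solves Problem~\ref{p:PID}. By
Corollary~\ref{cor:ky}, $k[y]$ is an FC ring if and only if the field $k$ is
algebraically closed of characteristic zero, so Question~\ref{q:Cy} has a
positive answer. Theorem~\ref{thm:affine} determines all finitely generated FC
domains over such a field, and Theorem~\ref{thm:localglobal} is a local--global
principle that applies to individual systems over rings such as $\Z$. By
Theorem~\ref{thm:int}, the answer to Question~\ref{q:int} is one.

As in \cite[\S2]{Chen2026}, we start from a solution that is correct at most
primes and repair it at the others. Here the object to be repaired is a point
of a determinantal hypersurface. When $\rank B\ge3$, it suffices to avoid a
subvariety of codimension two. When $\rank B=2$, the determinant is a Hankel
determinant, and the main step is to pass from integral symmetric matrices to
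integral Hankel matrices. This step was suggested by Cazanave's theorem
\cite{Cazanave2012} that algebraic homotopy classes of rational functions are
governed by symmetric bilinear forms.

\section{Trajectories and the power condition}
For a system $(A,B)$, write $B_1,\ldots,B_m$ for the columns of $B$ and $\cB$
for the module they generate. Over a domain, $\rank B$ is the rank over the
fraction field. The dimension of a ring is its Krull dimension.

Our main result is the following.
\begin{theorem}\label{thm:main}
Let $R$ be a one-dimensional domain with $\Pic(R)=0$, for example a principal
ideal domain that is not a field or a one-dimensional B\'ezout domain. Then $R$
is an FC ring if and only if it satisfies \eqref{P}.
\end{theorem}
The proof is completed in Section~\ref{sec:classification}.

\subsection{Trajectories}
An \emph{input} of length $s$ is a tuple $u=(u_1,\ldots,u_s)$ of vectors in
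$R^m$. Its \emph{trajectory} $(x_1,\ldots,x_s)$ is defined by
\[
 x_0=0,\qquad x_j=Ax_{j-1}+Bu_j .
\]
We write $W_j$ for the span of $x_1,\ldots,x_j$. For $s=n$ put
$\Delta(u)=\det(x_1,\ldots,x_n)$, a form of degree $n$ in $u$. Write
$u=(u',u_n)$, so that $u'$ has $N=m(n-1)$ coordinates. Then
\begin{equation}\label{eq:linear}
 \Delta(u)=\Delta(u',0)+\sum_{i=1}^m\beta_i(u')\,u_{n,i},\qquad
 \beta_i(u')=\det(x_1,\ldots,x_{n-1},B_i).
\end{equation}

The first lemma is Hautus's proof \cite{Hautus1977} of Heymann's lemma.
\begin{lemma}\label{lem:heymann}
A system is cyclizable if and only if $\Delta(u)$ is a unit for some input $u$.
Every reachable system over a field has such an input.
\end{lemma}
\begin{proof}
If $x_1,\ldots,x_n$ is a basis, define $F$ by $Fx_j=u_{j+1}$ for $j<n$ and
$Fx_n=0$. Then $x_j=(A+BF)^{j-1}Bu_1$. Conversely, given $F$ and $u_1$, the rule
$u_{j+1}=Fx_j$ defines an input with this trajectory.

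Over a field, suppose that $x_1,\ldots,x_j$ are independent, with $0\le j<n$.
If $Ax_j+\cB\subseteq W_j$, then $W_j$ contains $\cB$ and is stable under $A$,
contrary to reachability. So $x_{j+1}$ can be chosen outside $W_j$.
\end{proof}

The next lemma contains the easy half of Theorem~\ref{thm:main}. The example in
its proof is the familiar one; compare \cite{BSSV1981,Schmale1988}.
\begin{lemma}\label{lem:necessary}
An FC ring satisfies \eqref{P}, and its quotients are FC rings.
\end{lemma}
\begin{proof}
Let $aR+bR=R$. The case $n=1$ of \eqref{P} is trivial, so let $n\ge2$. Put
$Ae_j=e_{j+1}$ for $j\le n-2$, $Ae_{n-1}=ae_n$, $Ae_n=0$, and
$B=(e_1\ \ bI_n)$. This system is reachable. Modulo $b$, a trajectory with
$x_1\equiv te_1$ forms a triangular matrix with diagonal $t,\ldots,t,at$. Thus
a unit value of $\Delta$ has the form $at^n+bv$.

Now let $(A,B)$ lift a reachable system over $R/I$. The cokernel of
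$(B\ \ AB\ \cdots\ A^{n-1}B)$ is killed by $1-i$ for some $i\in I$. Hence
$(A,(B\ \ iI_n))$ is reachable over $R$. A trajectory of this system with unit
determinant reduces to one of the given system.
\end{proof}

Systems of rank one are controlled by the Picard group.
\begin{lemma}\label{lem:rankone}
Let $R$ be a domain. If $\Pic(R)$ is torsion-free, every reachable system with
$\rank B=1$ is cyclizable. If $R$ is a one-dimensional Noetherian FC ring, then
$\Pic(R)$ is torsion-free.
\end{lemma}
\begin{proof}
At a maximal ideal $\m$, some column $B_i$ is nonzero modulo $\m$. If
$\rank B=1$, this column generates $\cB_\m$. So $\cB$ is invertible. The
surjection $\cB^{\oplus n}\to R^n$, $(b_j)\mapsto\sum A^{j-1}b_j$, is then an
isomorphism, whence $\cB^{\otimes n}\cong R$. If $\Pic(R)$ is torsion-free, then
$\cB=Rb$ and $(A,b)$ is reachable.

For the second assertion, let $I$ be invertible with $I^{\otimes n}\cong R$. By
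Serre's splitting theorem, $I^{\oplus n}\cong R^n$. Let $A$ shift each summand
to the next, and let the columns of $B$ generate the first summand. This system
is reachable. The first vector of a trajectory with unit determinant generates
$I$.
\end{proof}

\subsection{Degenerate inputs}
The following dimension count explains why rank two is the difficult case.
\begin{lemma}\label{lem:codim}
Let $(A,B)$ be reachable over an algebraically closed field, and put
$r=\rank B$.
\begin{enumerate}[label=(\roman*)]
\item The inputs of length $n+1$ whose trajectory does not span form a set of
codimension at least two.
\item If $r\ge2$, the polynomials $\beta_i$ are not all zero. If $r\ge3$, their
common zero set has codimension at least two.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V_0=0$ and $V_\nu=\cB+A\cB+\cdots+A^{\nu-1}\cB$. These spaces increase
strictly until they fill the whole space. For a nonzero linear form $\varphi$,
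let $\nu\le n-1$ be the largest index with $\varphi(V_\nu)=0$. Then
\[
 \varphi(x_j)=\sum_{l\le j-\nu}\varphi A^{j-l}Bu_l,\qquad \varphi A^\nu B\ne0 .
\]
For $s\ge n-1$, the equations $\varphi(x_1)=\cdots=\varphi(x_s)=0$ therefore
impose $s-\nu$ independent linear conditions on the input. The forms with a
given $\nu$ lie in a projective space of dimension $n-1-\dim V_\nu$. Hence the
inputs of length $s$ whose trajectory is killed by such a form have codimension
at least
\[
 (s-n+1)+(\dim V_\nu-\nu).
\]
Since $\dim V_\nu\ge\nu$, the case $s=n+1$ proves (i).

Let $r\ge2$ and $s=n-1$. The common zero set of the $\beta_i$ is $Z_1\cup Z_2$,
where $Z_1$ is the locus on which $W_{n-1}+\cB$ is a proper subspace and $Z_2$
is the locus on which $x_1,\ldots,x_{n-1}$ are dependent. For $\nu\ge1$ we have
$\dim V_\nu\ge r+\nu-1$, so $Z_1$ has codimension at least $r-1$. It remains to
show that $Z_2$ has codimension at least two.

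Stratify $Z_2$ by the least $j\le n-1$ with $x_j\in W_{j-1}$ and by
$\rho=\dim\bigl((W_{j-1}+\cB)/W_{j-1}\bigr)$. For fixed $u_1,\ldots,u_{j-1}$
occurring in a stratum, we have $Ax_{j-1}\in W_{j-1}+\cB$, and the condition
$x_j\in W_{j-1}$ confines $u_j$ to an affine subspace of codimension $\rho$.
Strata with $\rho\ge2$ are thus small enough, and $\rho=0$ contradicts
reachability. If $\rho=1$, the $j$-dimensional space $W_{j-1}+\cB$ contains
$x_j$ for every choice of $u_j$. Every continuation of $(u_1,\ldots,u_{j-1})$
then lies in the proper closed set $Z_1$. So $(u_1,\ldots,u_{j-1})$ lies in a
proper closed set, and the condition on $u_j$ brings the codimension to at
least two.
\end{proof}

\section{Approximation in one-dimensional domains}
In this section and the next, $R$ is a one-dimensional domain with fraction
field $K$. It need not be Noetherian. A \emph{modulus} is a nonzero nonunit
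$d\in R$, and we put
\[
 T_d=(1+dR)^{-1}R\subseteq K .
\]

We use two standard properties of a zero-dimensional ring. First, each element
$a$ satisfies $a^M(1+ar)=0$ for some $M\ge1$ and some $r$. Second,
\begin{equation}\label{eq:LG}
 \text{a polynomial taking a nonzero value over each residue field takes a unit value.}
\end{equation}
For \eqref{eq:LG}, note that the sets on which the various values are
invertible form a clopen cover of the spectrum. Refine it to a finite partition
and patch the arguments with idempotents.

\subsection{The $d$-adic topology}
The next lemma replaces the completions at finitely many primes by a single
topology on $K$.
\begin{lemma}\label{lem:topology}
Let $d$ be a modulus.
\begin{enumerate}[label=(\roman*)]
\item Every $R$-submodule $E$ of $K^s$ satisfies $E=ET_d\cap ER[1/d]$.
\item For $0\ne a\in R$, there are $M\ge1$ and $e\in1+dR$ with $d^Me\in aR$.
\item The sets $d^MT_d$ form a basis of neighborhoods of $0$ for a nondiscrete
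Hausdorff field topology on $K$. The ring $R$ is dense in $T_d$, and every
coset $y+aR[1/d]$ with $a\ne0$ is dense in $K$.
\item Nonempty open subsets of $K^s$ are Zariski dense, and $\SL_s(R[1/d])$ is
dense in $\SL_s(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x$ lies in the intersection in (i), the ideal $\{r\in R:rx\in E\}$ contains
a power of $d$ and an element of $1+dR$, so it is $R$. Assertion (ii) is the
first property above, applied to $R/aR$. It gives $K=T_d[1/d]$, so
multiplication is continuous. Inversion is continuous because
$1+dT_d\subseteq T_d^\times$. A nonzero element of $\bigcap_Md^MT_d$ would divide
a power of $d$ in $T_d$, which is impossible since $d\notin T_d^\times$. The
density statements in (iii) follow from $T_d/d^MT_d=R/d^MR$. Finally, a nonempty
open set contains a product of infinite sets, and $\SL_s(K)$ is generated by
elementary matrices.
\end{proof}

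The following lemma avoids a set of codimension two by moving along a line.
This device is standard in the theory of strong approximation; see for example
\cite{CaoXu2018}.
\begin{lemma}\label{lem:line}
Let $f_1,\ldots,f_h$ be polynomials in $s$ variables over $R$ whose common zero
set $Z\subseteq\overline K^{\,s}$ has codimension at least two. Let $w\in R^s$,
and let $d$ be a modulus divisible by one of the $f_i(w)$. Then every nonempty
open set $\Omega\subseteq T_d^s$ contains a point $u\in R^s$ at which the
$f_i(u)$ generate the unit ideal of $R[1/d]$.
\end{lemma}
\begin{proof}
The lines joining $w$ to points of $Z$ lie in a hypersurface. So there is
$w'\in\Omega\cap R^s$ such that the line $w+t(w'-w)$ misses $Z$. The polynomials
$f_i(w+t(w'-w))$ then generate an ideal of $R[t]$ containing a constant
$a\ne0$. Choose $t\in aR[1/d]$ so close to $1$ that $u=w+t(w'-w)\in\Omega$. The
coordinates of $u$ lie in $T_d\cap R[1/d]=R$. The ideal of $R[1/d]$ generated by
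the $f_i(u)$ contains $a$. Since $u\equiv w\bmod aR[1/d]$, it also contains all
the $f_i(w)$, one of which is a unit.
\end{proof}

\subsection{Local solutions}
Fix a reachable system over $R$ with $\rank B\ge2$. Call $c\in R^\times$
\emph{$d$-admissible} if there is an input $u$ over $T_d$ with $\Delta(u)=c$ and
$\beta_i(u')\ne0$ for some $i$. In that case \eqref{eq:linear} expresses
$u_{n,i}$ as a continuous function of the other coordinates near $u$. Since
$T_d$ is open, we obtain
\begin{equation}\label{eq:omega}
 \begin{gathered}
 \text{a nonempty open set $\Omega\subseteq T_d^N$ such that each $u'\in\Omega$}\\
 \text{extends to an input over $T_d$ with $\Delta=c$.}
 \end{gathered}
\end{equation}

The next lemma gives two sources of admissible units.
\begin{lemma}\label{lem:local}
Let $d$ be a modulus.
\begin{enumerate}[label=(\roman*)]
\item If $R$ satisfies \eqref{P}, some unit of $R$ is $d$-admissible.
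\item If $n\ne0$ in $R$, $c\in R^\times$, and $\Delta(u)=c$ is solvable modulo
every nonzero ideal, then $c$ is $d$-admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), Lemma~\ref{lem:heymann} and \eqref{eq:LG} give an input $u$ over
$R$ with $\Delta(u)$ invertible modulo $d$. In case (ii), choose $u$ with
$\Delta(u)\equiv c\bmod n^2d$. A congruence class of inputs is Zariski dense, so
by Lemma~\ref{lem:codim}(ii) we may assume that $\beta=\beta_i(u')\ne0$ for some
$i$. Choose $M\ge1$ with $d^M\in\beta T_d$. We claim that
\[
 \lambda^n\Delta(u)\equiv c\pmod{d^MT_d}
\]
for some $\lambda\in T_d$, where in case (i) we are free to choose the unit $c$.

In case (i) this is \eqref{P} for the pair $\Delta(u),d^M$. In case (ii), write
$c/\Delta(u)=1+n^2s$ with $s\in dT_d$. We have
$(1+nt)^n=1+n^2(t+t^2h(t))$ with $h\in\Z[t]$. Iterating the map
$t\mapsto s-t^2h(t)$ on $dT_d$ solves $t+t^2h(t)\equiv s$ modulo any power of
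$d$, and we take $\lambda=1+nt$.

Now $\lambda\in T_d^\times$ and $\beta_i(\lambda u')=\lambda^{n-1}\beta$. By
\eqref{eq:linear}, changing one coordinate of $\lambda u$ by an element of $T_d$
makes the determinant equal to $c$.
\end{proof}

\subsection{Systems of rank at least three}
In this case local solutions can be globalized without any hypothesis on $R$.
\begin{proposition}\label{prop:three}
Let $(A,B)$ be reachable with $\rank B\ge3$. There is a modulus $d$ such that
every $d$-admissible unit is a value of $\Delta$ over $R$.
\end{proposition}
\begin{proof}
Choose $w\in R^N$ and $i$ with $\beta_i(w)\ne0$, and let $d$ be a modulus
divisible by $\beta_i(w)$. Let $c$ be $d$-admissible, with $\Omega$ as in
\eqref{eq:omega}. By Lemmas~\ref{lem:codim}(ii) and~\ref{lem:line}, there is
$u'\in\Omega\cap R^N$ such that the ideal $\mathfrak b=\sum_j\beta_j(u')R$
becomes the unit ideal in $R[1/d]$. The element $c-\Delta(u',0)$ lies in
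$\mathfrak bT_d$ because $u'\in\Omega$. By Lemma~\ref{lem:topology}(i) it lies
in $\mathfrak b$, and \eqref{eq:linear} provides $u_n\in R^m$.
\end{proof}

Together with Lemma~\ref{lem:local}(ii), this proves a local--global principle.
\begin{theorem}\label{thm:localglobal}
Let $R$ be a one-dimensional domain, and let $(A,B)$ be a reachable system of
dimension $n$ with $\rank B\ge3$ and $n\ne0$ in $R$. Then $(A,B)$ is cyclizable
if and only if there is $c\in R^\times$ such that $\Delta(u)=c$ is solvable
modulo every nonzero ideal.\qed
\end{theorem}

\section{Systems of rank two and Hankel matrices}
A square matrix is \emph{Hankel} if its $(i,j)$ entry depends only on $i+j$.
Write $\mu_j$ for the leading principal minor of order $j$, with $\mu_0=1$. Call
a matrix \emph{regular} if all these minors are nonzero.

\subsection{Symmetric matrices}
We isolate the property of $R$ that is needed in rank two.
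\begin{definition}
The ring $R$ has \emph{property} (Q) if the following holds for every modulus
$d$ and every $c\in R[1/d]^\times$. Each regular symmetric matrix over $K$ of
determinant $c$ is a $d$-adic limit of symmetric matrices over $R[1/d]$ of
determinant $c$.
\end{definition}

The following lemma verifies it in the two cases that we use.
\begin{lemma}\label{lem:Q}
Property \textup{(Q)} holds if $\Pic(R)=0$ and $R$ satisfies \eqref{P}. It also
holds if $K$ is the function field of a curve over an algebraically closed
field of characteristic zero.
\end{lemma}
\begin{proof}
Let $H$ be regular and symmetric of size $s$ and determinant $c$. By
Lemma~\ref{lem:topology}(iv), it suffices to approximate $H$ by matrices
$g^t\diag(\varepsilon_1,\ldots,\varepsilon_s)g$ with $g\in\SL_s(K)$,
$\varepsilon_i\in R[1/d]^\times$ and $\prod\varepsilon_i=c$.

In the second case, Tsen's theorem shows that every nondegenerate binary form
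over $K$ represents $1$. Hence $H=g^t\diag(1,\ldots,1,c)g$ with $\det g=\pm1$,
and we may change the sign of a row of $g$.

In the first case, we claim that the elements $\varepsilon\lambda^2$, with
$\varepsilon\in R[1/d]^\times$ and $\lambda\in K^\times$, are dense in
$K^\times$. Let $0\ne a\in R$, and take $M,e$ from
Lemma~\ref{lem:topology}(ii). Then $(a,d^M)(a,e)=aR$. Both factors are
invertible, hence principal. A generator of the first is a unit of $R[1/d]$,
and a generator of the second is a unit of $T_d$. Thus
$K^\times=R[1/d]^\times\,T_d^\times$. By \eqref{P} with exponent $2$, each
element of $T_d^\times$ is congruent, modulo any given power of $d$, to a unit
of $R$ times the square of a unit of $T_d$. This proves the claim.

Write $H=g^t\diag(a_1,\ldots,a_s)g$ with $g$ unitriangular. Choose
$\varepsilon_i\lambda_i^2$ close to $a_i$ for $i<s$, and define
$\varepsilon_s,\lambda_s$ by $\prod\varepsilon_i=c$ and $\prod\lambda_i=1$. Then
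$\varepsilon_s\lambda_s^2$ is close to $a_s$. Replacing $g$ by
$\diag(\lambda_1,\ldots,\lambda_s)g$ gives the required approximation.
\end{proof}

\subsection{From symmetric matrices to Hankel matrices}
The next lemma is the key step. Its first half uses a device from the classical
theory of quadratic forms, namely a basis in which consecutive principal minors
are coprime.
\begin{lemma}\label{lem:hankel}
Suppose that $R$ has property \textup{(Q)}. Let $d$ be a modulus and
$c\in R[1/d]^\times$. Each regular Hankel matrix $H$ over $K$ of determinant $c$
is a $d$-adic limit of Hankel matrices over $R[1/d]$ of determinant $c$.
\end{lemma}
\begin{proof}
Put $R'=R[1/d]$, and let $s$ be the size of $H$. Take a sequence of symmetric
matrices $G=(g_{ij})$ over $R'$, of determinant $c$, tending to $H$. We suppress
the index of the sequence and may assume that all its terms are regular. Regard
$G$ as the Gram matrix of a form $\langle\ ,\ \rangle$ in a basis
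$e_1,\ldots,e_s$. We make finitely many changes of basis in $\SL_s(R')$, each
tending to the identity along the sequence. The limit therefore remains $H$.

\emph{Step 1: making $\mu_{j-1}$ and $\mu_j$ comaximal for all $j$.}
This is automatic for $j=1$ and $j=s$. Let $2\le j\le s-1$, and suppose that
$\mu_{j-2}$ and $\mu_{j-1}$ are comaximal. For a vector $y$, let $\mu_j(y)$ be
the Gram determinant of $e_1,\ldots,e_{j-1},y$. Let $\lambda(y)$ be the
determinant of the matrix of pairings between $(e_1,\ldots,e_{j-1})$ and
$(e_1,\ldots,e_{j-2},y)$. The Desnanot--Jacobi identity gives
\[
 \mu_{j-2}\,\mu_j(y)\equiv-\lambda(y)^2\pmod{\mu_{j-1}} .
\]
Expanding along the last column, we have $\lambda(y)=\langle\rho,y\rangle$,
where $\rho\in\sum_{i<j}R'e_i$ has coefficient $\mu_{j-2}$ at $e_{j-1}$. So
$\rho$ is unimodular modulo $\mu_{j-1}$. Since $G$ is invertible over $R'$, the
values $\lambda(e_l)$ generate the unit ideal modulo $\mu_{j-1}$. Those with
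$l<j$ are $0$ or $\mu_{j-1}$. Applying \eqref{eq:LG} to $R'/\mu_{j-1}R'$, we find
$t_l\in R'$ such that $\lambda(y)$ is invertible modulo $\mu_{j-1}$ for
\[
 y=e_j+\sum_{l>j}t_le_l .
\]
Only the classes of the $t_l$ modulo $\mu_{j-1}$ matter. By
Lemma~\ref{lem:topology}(iii) we may therefore choose the $t_l$ tending to $0$.
Replace $e_j$ by $y$. This preserves $\mu_1,\ldots,\mu_{j-1}$ and makes $\mu_j$
invertible modulo $\mu_{j-1}$.

\emph{Step 2: making $G$ Hankel.}
The leading block of size two is Hankel. Suppose that the block of size $j$ is
Hankel, where $2\le j\le s-1$. Replacing $e_{j+1}$ by
$e_{j+1}+\sum_{l\le j}t_le_l$ changes no leading principal minor. It makes the
block of size $j+1$ Hankel precisely when
\begin{equation}\label{eq:hankelsystem}
 \sum_{l=1}^jg_{il}t_l=g_{i+1,j}-g_{i,j+1}\qquad(1\le i\le j-1).
\end{equation}
The coefficient matrix has size $(j-1)\times j$. The ideal generated by its
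maximal minors contains $\mu_{j-1}$, and it contains $\mu_j$ by Laplace
expansion. By Step~1 this ideal is $R'$, so \eqref{eq:hankelsystem} has a
solution over $R'$.

The signed maximal minors form a solution of the homogeneous system, with last
coordinate $\pm\mu_{j-1}\ne0$. Adding multiples of it, we can make $t_j$ tend to
$0$. The right sides of \eqref{eq:hankelsystem} tend to $0$ because $H$ is
Hankel, and $\mu_{j-1}$ tends to $\mu_{j-1}(H)\ne0$. By Cramer's rule,
$t_1,\ldots,t_{j-1}$ tend to $0$ as well. Induction on $j$ completes the proof.
\end{proof}

\subsection{The determinant of a trajectory}
Fix integers $a\ge b\ge1$ with $a+b=n$. For
\[
 P=\sum_{j<n}p_jz^j,\qquad Q=\sum_{j<n}q_jz^j,
\]
let $D(P,Q)$ be the determinant whose rows are the coefficient vectors of
\[
 P,\ zP,\ \ldots,\ z^{a-1}P,\ Q,\ zQ,\ \ldots,\ z^{b-1}Q\pmod{z^n}.
\]
The coordinate $q_{n-1}$ occurs in only one entry, and we write $\gamma$ for its
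cofactor. Suppose that $p_0\ne0$, and write $Q/P\equiv\sum h_jz^j\bmod z^n$.
Multiplication by $P$ on $K[z]/(z^n)$ has determinant $p_0^n$. Hence
\begin{equation}\label{eq:DH}
 D(P,Q)=\pm p_0^n\det H,\qquad \gamma=\pm p_0^{n-1}\mu_{b-1}(H),\qquad
 H=(h_{a-b+1+i+l})_{0\le i,l<b}.
\end{equation}
Here and below, the signs depend only on $a$ and $b$. Call $(P,Q)$
\emph{regular} if $p_0\ne0$ and $H$ is regular.

We also need one explicit family. For $P=p_0+z$ and $Q=q_0+z^a$, expansion along
the columns of $z^{a+1},\ldots,z^{n-1}$ gives
\begin{equation}\label{eq:explicit}
 D(P,Q)=\pm\bigl(q_0+(-p_0)^a\bigr),\qquad
 \gamma=\begin{cases}\pm p_0^a&\text{if }b=1,\\ \pm q_0p_0^{b-1}&\text{if }b\ge2.\end{cases}
\end{equation}

The following lemma transfers Lemma~\ref{lem:hankel} to the hypersurface $D=c$.
\begin{lemma}\label{lem:D}
Suppose that $R$ has property \textup{(Q)}. Let $d$ be a modulus and
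$c\in R[1/d]^\times$. Every $d$-adic neighborhood $U\subseteq K^{2n}$ of a
regular solution of $D=c$ contains a solution over $R[1/d]$.
\end{lemma}
\begin{proof}
Shrink $U$ so that it is open and all its points are regular. Where
$\gamma\ne0$, the equation $D=c$ expresses $q_{n-1}$ as a rational function of
the other coordinates. We may therefore move the given solution inside $U$ so
that $p_0\in R[1/d]$ and $(-p_0)^a\ne\pm c$. Call the resulting solution
$\xi^*$, and fix this value of $p_0$ from now on. By \eqref{eq:explicit}, there
is a solution $\xi^0$ over $R[1/d]$ with the same $p_0$ and with $\gamma\ne0$.

Suppose first that $p_0\in R[1/d]^\times$. Then passing from
$(p_1,\ldots,p_{n-1},q_0,\ldots,q_{n-1})$ to
$(p_1,\ldots,p_{n-1},h_0,\ldots,h_{n-1})$ is a polynomial automorphism over
$R[1/d]$. By \eqref{eq:DH}, the equation becomes $\det H=\pm cp_0^{-n}$. We
approximate $H$ by Lemma~\ref{lem:hankel} and the remaining coordinates by
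density.

Now suppose that $p_0\notin R[1/d]^\times$. By Lemma~\ref{lem:topology}(ii),
some $e\in1+dR$ is divisible by $p_0$ in $R[1/d]$. This $e$ is a modulus. Since
$d$ divides $1-e$, we have $R[1/d]\subseteq T_e$. Let $y$ denote the coordinates
other than $p_0$ and $q_{n-1}$, and let $y^*,y^0$ be their values at
$\xi^*,\xi^0$. For any $M$, the set $y^0+e^MR[1/d]^{2n-2}$ contains points $y$
that are arbitrarily close to $y^*$ in the $d$-adic topology. For large $M$,
these points are $e$-adically close to $y^0$. Solving for $q_{n-1}$, which is
continuous in both topologies, we obtain a solution in $U\cap T_e^{2n}$.

Since $T_{de}\subseteq T_d\cap T_e$, the set $U\cap T_e^{2n}$ is open in the
$de$-adic topology. Moreover $p_0$ is a unit of $R[1/de]$. The argument of the
second paragraph, with the modulus $de$, gives a solution over $R[1/de]$ in
$U\cap T_e^{2n}$. Finally, $R[1/de]\cap T_e=R[1/d]$ by
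Lemma~\ref{lem:topology}(i).
\end{proof}

We can now prove the rank-two counterpart of Proposition~\ref{prop:three}.
\begin{proposition}\label{prop:two}
Suppose that $R$ has property \textup{(Q)}, and let $(A,B)$ be reachable with
$\rank B=2$. There is a modulus $d$ such that every $d$-admissible unit is a
value of $\Delta$ over $R$.
\end{proposition}
\begin{proof}
By Brunovsk\'y's theorem \cite{Brunovsky1970}, there is a basis
$e_0,\ldots,e_{a-1},e'_0,\ldots,e'_{b-1}$ of $K^n$, with $a\ge b\ge1$, such that
$K\cB=Ke_0+Ke_0'$ and
\[
 Ae_i\equiv e_{i+1},\qquad Ae_i'\equiv e'_{i+1}\pmod{K\cB},\qquad e_a=e_b'=0 .
\]
Choose a modulus $d$ such that all of this holds with $R[1/d]$ in place of $K$.
The trajectories of length $n$ over $K$ are then the tuples
\[
 x_j=\sum_{i<a}p_{j-1-i}\,e_i+\sum_{i<b}q_{j-1-i}\,e_i',
\]
where $p_0,\ldots,p_{n-1},q_0,\ldots,q_{n-1}$ are arbitrary and terms with
negative index vanish. The determinant of such a trajectory is
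$\delta D(P,Q)$, for a fixed $\delta\in R[1/d]^\times$.

Let $E\subseteq K^{2n}$ be the module of trajectories of inputs over $R$. Then
$ER[1/d]=R[1/d]^{2n}$. The module $ET_d$ is open, because it spans $K^{2n}$.

Let $c$ be $d$-admissible. The coordinate $p_0$ and the minors
$\mu_1(H),\ldots,\mu_{b-1}(H)$ are nonzero rational functions of $u'$. As the
set $\Omega$ of \eqref{eq:omega} is Zariski dense, $ET_d$ contains a regular
solution of $D=c/\delta$. Lemma~\ref{lem:D} gives a solution in
$ET_d\cap ER[1/d]=E$.
\end{proof}

\section{The classification of FC rings}\label{sec:classification}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{P} is necessary by Lemma~\ref{lem:necessary}. Assume it, and
let $(A,B)$ be reachable. If $\rank B=1$, apply Lemma~\ref{lem:rankone}.
Otherwise take the modulus $d$ of Proposition~\ref{prop:three} or
Proposition~\ref{prop:two}, according to the rank. The latter applies by
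Lemma~\ref{lem:Q}. Some unit is $d$-admissible by Lemma~\ref{lem:local}(i), and
this unit is a value of $\Delta$ over $R$. By Lemma~\ref{lem:heymann}, the
system is cyclizable.
\end{proof}

\subsection{Polynomial rings}
The following corollary answers Question~\ref{q:Cy}.
\begin{corollary}\label{cor:ky}
Let $k$ be a field. Then $k[y]$ is an FC ring if and only if $k$ is
algebraically closed of characteristic zero. In particular, $\C[y]$ is an FC
ring.
\end{corollary}
\begin{proof}
If $k$ is algebraically closed of characteristic zero, Hensel's lemma shows that
each unit of a finite-dimensional commutative $k$-algebra is an $n$th power for
every $n$. So \eqref{P} holds in $k[y]$.

Conversely, assume \eqref{P}. In characteristic $p$, no $(1+y)u^p$ is congruent
to a nonzero constant modulo $y^2$. Thus $k$ has characteristic zero. Taking
$b=y(y-1)$ in \eqref{P} shows that $k^\times$ is divisible. Taking $b$
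irreducible then shows that $k'^\times$ is divisible for every finite extension
$k'$ of $k$. If $k$ were not algebraically closed, some finite extension $k'$
would have a cyclic extension of prime degree $\ell$. This remains so after
adjoining the $\ell$th roots of unity to $k'$, and Kummer theory then
contradicts divisibility.
\end{proof}

\subsection{Finitely generated domains}
Over an algebraically closed field of characteristic zero, the hypotheses on the
dimension and on the Picard group can both be removed.
\begin{theorem}\label{thm:affine}
Let $k$ be algebraically closed of characteristic zero, and let $R\ne k$ be a
finitely generated $k$-domain. Then $R$ is an FC ring if and only if
$\dim R=1$ and $\Pic(R)$ is torsion-free. If $\dim R=1$, every reachable system
with $\rank B\ge2$ is cyclizable.
\end{theorem}
\begin{proof}
Let $\dim R=1$. Condition \eqref{P} holds as in the preceding proof, and (Q)
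holds by Lemma~\ref{lem:Q}. The proof of Theorem~\ref{thm:main} therefore
cyclizes every reachable system of rank at least two. Lemma~\ref{lem:rankone}
now gives the criterion in dimension one.

Let $\dim R\ge2$. By Noether normalization and lying over, $R$ has a quotient
domain $R_1$ that is finite over the coordinate ring of a smooth plane cubic.
Its normalization $\widetilde R_1$ has positive genus. The group
$\Pic(\widetilde R_1)$ contains the quotient of the group of $k$-points of the
Jacobian by a finitely generated subgroup. It thus has nontrivial torsion. The
map $\Pic(R_1)\to\Pic(\widetilde R_1)$ is onto, and its kernel is a quotient of
$(\widetilde R_1/\mathfrak f)^\times$, where $\mathfrak f$ is the conductor.
This kernel is divisible, so the map splits. Hence $\Pic(R_1)$ has nontrivial
torsion, and $R$ is not an FC ring by Lemmas~\ref{lem:rankone}
and~\ref{lem:necessary}.
\end{proof}

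For example, $\C[y,1/f]$ and $\C[y^2,y^3]$ are FC rings, whereas the coordinate
ring of an affine elliptic curve is not.

\section{Rings of integer-valued polynomials}
Let $L$ be a number field. For a nonzero prime $\p$ of $\OL$, let $L_\p$ be the
completion and $V_\p$ its valuation ring. Every element of $\Int(\OL)$ maps
$V_\p$ into itself. We use two known facts. The maximal ideals of $\Int(\OL)$
containing a nonzero constant are the ideals
\[
 \{f:f(x)\in\p V_\p\},\qquad x\in V_\p
\]
\cite[Chapter~V]{CahenChabert1997}. Every continuous function $V_\p\to L_\p$ is
a uniform limit of polynomials \cite{BhargavaKedlaya1999}.

The ring $\Int(\OL)$ has dimension two. The next theorem shows that, as far as
added states are concerned, it behaves like a one-dimensional domain.
\begin{theorem}\label{thm:int}
Let $R$ be a one-dimensional domain or the ring $\Int(\OL)$. Every reachable
system over $R$ becomes cyclizable after adding one state. The ring $\Int(\OL)$
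is not an FC ring.
\end{theorem}

Fix a reachable system. In this section inputs have length $n+1$, and hence
$s=m(n+1)$ coordinates. Let $f_1,\ldots,f_{n+1}\in R[u]$ be the maximal minors
of $(x_1,\ldots,x_{n+1})$. If the $f_i(u)$ generate $R$, we can append a row to
this matrix to obtain determinant $1$. The columns of the enlarged matrix form a
trajectory of $(A\oplus0,B\oplus1)$. It thus suffices to make the $f_i(u)$
generate $R$.

The one-dimensional case follows from the results of Section~3.
\begin{lemma}\label{lem:onestate}
If $R$ is a one-dimensional domain, the $f_i(u)$ generate $R$ for some
$u\in R^s$.
\end{lemma}
\begin{proof}
Choose $w\in R^s$ and a modulus $d$ divisible by some $f_i(w)\ne0$. The inputs
over $T_d$ at which some $f_i$ is a unit of $T_d$ form an open set. It is
nonempty by Lemma~\ref{lem:heymann} and \eqref{eq:LG}.
Lemmas~\ref{lem:codim}(i) and~\ref{lem:line} give $u\in R^s$ such that the
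$f_i(u)$ generate the unit ideal in both $T_d$ and $R[1/d]$, and hence in $R$.
\end{proof}

\subsection{Shears}
From now on let $R=\Int(\OL)$, and regard the $f_i$ as elements of $L[X,u]$. Let
$Z\subseteq\mathbb A^1\times\mathbb A^s$ be their common zero set. By
Lemma~\ref{lem:codim}(i), every geometric fiber of $Z\to\mathbb A^1$ has
dimension at most $s-2$. Lemma~\ref{lem:onestate}, applied to $L[X]$, gives
$w\in L[X]^s$ whose graph misses $Z$.

Call $(x,u)\in V_\p\times L_\p^s$ \emph{good} if $u\in V_\p^s$ and some
$f_i(x,u)$ is a unit of $V_\p$. The good pairs form an open set. By
Lemma~\ref{lem:heymann} over the residue field, each $x\in V_\p$ occurs in a
good pair.

We repair $w$ with automorphisms of the kind used by Winkelmann
\cite{Winkelmann1990}. They play the role of the elementary matrices in
\cite[Lemma~2.6]{Chen2026}. A \emph{shear} is a family of maps
\[
 \sigma_t(u)=u+t\,g(X,u)\,v,
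\]
where $v\in L^s$, and where $g\in\sum_if_iL[X,u]$ is invariant under translation
of $u$ by multiples of $v$. Shears preserve the complement of $Z$. Indeed, if
$\sigma_t(u)$ lies in $Z$, then $g$ vanishes at $\sigma_t(u)$, hence at $u$, and
so $\sigma_t(u)=u$. For all but finitely many $\p$, the same argument modulo
$\p$ shows that a given shear preserves good pairs whenever $t\in V_\p$.

The following lemma repairs $w$ at a single point.
\begin{lemma}\label{lem:shear}
For each $\p$ and each $x\in V_\p$, there are a shear $\sigma$ and $t\in L_\p$
such that $(x,\sigma_t(w(x)))$ is good.
\end{lemma}
\begin{proof}
Let $\overline Z$ be the closure of $Z$ in $\mathbb A^1\times\mathbb P^s$. Each
of its components either lies in a fiber and has dimension at most $s-2$, or
dominates $\mathbb A^1$ and has dimension at most $s-1$. So the fiber
$\overline Z_x$ has dimension at most $s-2$, and it does not contain $w(x)$.
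Since $L^s$ is dense in $L_\p^s$, there is a nonzero $v\in L^s$ such that
$(x,w(x)+v)$ is good and the projective line through $w(x)$ with direction $v$
misses $\overline Z_x$.

Consider the pairs $(x',\ell)$, where $\ell$ is a line of direction $v$ whose
projective closure meets $\overline Z_{x'}$. By properness they form a closed
subset of $\mathbb A^1\times(\mathbb A^s/\mathbb A^1v)$, defined over $L$. This
subset contains the image of $Z$ but not that of $(x,w(x))$. Hence some
$g\in L[X,u]$ is invariant along $v$, vanishes on $Z$, and satisfies
$g(x,w(x))\ne0$. After replacing $g$ by a power, it lies in the ideal generated
by the $f_i$. Take $t=1/g(x,w(x))$.
\end{proof}

\subsection{Patching}
\begin{proof}[Proof of Theorem~\ref{thm:int}]
Lemma~\ref{lem:onestate} settles the one-dimensional case, so let
$R=\Int(\OL)$. The $f_i(w)$ generate $L[X]$. Hence there is a finite set $S$ of
primes such that $(x,w(x))$ is good for all $\p\notin S$ and all $x\in V_\p$.

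The shear and the parameter given by Lemma~\ref{lem:shear} also work at all
points near $x$. By compactness, the disjoint union of the $V_\p$, for
$\p\in S$, can be partitioned into clopen sets $U_1,\ldots,U_h$, on each of
which one shear $\sigma^{(j)}$ and one parameter $t_j$ suffice. Put
\[
 \Phi(X,\tau_1,\ldots,\tau_h)=
 \sigma^{(h)}_{\tau_h}\circ\cdots\circ\sigma^{(1)}_{\tau_1}(w(X)).
\]
Choose a finite set $S'\supseteq S$ outside which all these shears preserve
good pairs for integral parameters. On the disjoint union of the $V_\p$, for
$\p\in S'$, let $\tau_j$ be the function equal to $t_j$ on $U_j$ and to $0$
elsewhere. Then $(x,\Phi(x,\tau(x)))$ is good at each point $x$ of this union.
By openness and compactness, this remains true for all functions uniformly close
to the $\tau_j$.

By polynomial approximation and the Chinese remainder theorem, we may thus
replace the $\tau_j$ by polynomials in $L[X]$ whose coefficients are integral
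outside $S'$. Put $u=\Phi(X,\tau(X))\in L[X]^s$. Then $(x,u(x))$ is good for
every prime $\p$ and every $x\in V_\p$. In particular $u\in R^s$. The graph of
$u$ misses $Z$, so the ideal of $R$ generated by the $f_i(u)$ contains a nonzero
constant. By the description of the maximal ideals recalled above, this ideal is
$R$.

It remains to show that $R$ is not an FC ring. Let $\OL^\times$ be generated by
$r$ elements, and choose a nonzero $b\in\OL$ divisible by more than $r$ distinct
primes of odd residue characteristic. The group $(\OL/b\OL)^\times$ modulo
squares has order greater than $2^r$, so $\OL^\times$ does not map onto it. Thus
\eqref{P} fails in $\OL$. Since $\OL$ is a quotient of $R$ by evaluation at $0$,
Lemma~\ref{lem:necessary} completes the proof.
\end{proof}

\section{AI use disclosure}
This paper, including its proofs, was produced by an AI system. It has not been
refereed or formally verified.

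\end{document}
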